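\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sO}{\mathsf O}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
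\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wt}{wt}

\title{The probability that a $p$-adic random matrix polynomial has a given splitting type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the \'etale algebra cut out by the determinant of a polynomial whose coefficients are independent Haar random $r\times r$ matrices over the integers of a local field. We compute the probability of every splitting type, wild types included. It is a rational function of the size $q$ of the residue field, the same for all local fields, and it is unchanged by $q\mapsto 1/q$. Thus the whole conjecture of Bhargava, Cremona, Fisher and Gajovi\'c, which is the case $r=1$, holds for every $r$. In particular it holds for the eigenvalues of a Haar random $p$-adic matrix.
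\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic, with valuation ring $\cO$, uniformizer $\pi$ and residue field $\kappa$ of size $q$. Given positive integers $r$ and $d$, put $n=rd$ and form the random matrix polynomial
\[
\Xi(X)=\Xi_0+\Xi_1X+\dots+\Xi_dX^d,
\]
whose coefficients are independent Haar elements of $\Mat_r(\cO)$. Our object is the algebra $F[X]/\ang{\det\Xi}$, which is \'etale of degree $n$ with probability one.

If an \'etale algebra is a product of fields with residue degrees $f_i$ and ramification indices $e_i$, its \emph{splitting type} is the multiset $\sigma=(f_1^{e_1}\cdots f_l^{e_l})$, of degree $\sum e_if_i$. We write $\sigma(g)$ for the type of $F[X]/\ang g$, and $E_\sigma$ for the event $\sigma(\det\Xi)=\sigma$. Put
\begin{align*}
\rho_r(\sigma;F)&=\Pr(E_\sigma),\\
\alpha_r(\sigma;F)&=\Pr(E_\sigma\mid \Xi_d=1),\\
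\beta_r(\sigma;F)&=\Pr(E_\sigma\mid \Xi_d=1\text{ and }\Xi\equiv X^d \bmod \pi).
\end{align*}

For $r=1$ and $F=\QQ_p$, Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} conjectured that these are rational functions of $p$, and that $p\mapsto p^{-1}$ fixes $\rho$ and exchanges $\alpha$ with $\beta$. Shmueli \cite{Sh} proved this for $\sigma=(n^1)$, with a recursive formula. For tame types, rationality is due to Del Corso and Dvornicich \cite{DD} and to Yin \cite{Yin}, and the symmetry of $\rho$ to G, Wei and Yin \cite{GWY}. The latest version of \cite{GWY} reports that a companion paper proves rationality and symmetry at the wild primes as well, by a method specific to polynomials. We therefore claim no novelty for $r=1$.

Less is known for $r>1$. The general theorem of \cite{GWY} gives a functional equation under a resolution hypothesis, which holds at almost all primes, but it does not give rationality. For a single Haar matrix, Shen and Van Peski \cite{SV} express the joint law of the eigenvalues through orbital integrals. We prove the full conjecture for every $r$.

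\begin{theorem}\label{main}
Let $r,d\ge1$ and let $\sigma$ be any splitting type of degree $rd$. There are $J_{r,\sigma},K_{r,\sigma}\in\QQ(t)$, whose poles in $\mathbb C^\times$ are roots of unity, such that for every non-archimedean local field $F$,
\begin{align}
\rho_r(\sigma;F)&=K_{r,\sigma}(q)=K_{r,\sigma}(q^{-1}),\label{eq:rho}\\
\alpha_r(\sigma;F)&=J_{r,\sigma}(q),\label{eq:alpha}\\
\beta_r(\sigma;F)&=J_{r,\sigma}(q^{-1}).\label{eq:beta}
\end{align}
\end{theorem}

When $d=1$, dividing $\Xi_0$ by $\pi$ shows that $\alpha_r=\beta_r$. This gives:

\begin{cor}
The probability that the characteristic polynomial of a Haar element of $\Mat_n(\cO)$ has type $\sigma$ is a rational function of $q$, independent of $F$ and invariant under $q\mapsto q^{-1}$.
\end{cor}

We now describe $J_{r,\sigma}$. Let $\Lambda=\bigoplus\Lambda_n$ be the ring of symmetric functions over $\QQ(t)$, in the notation of \cite{Mac}, and let $H=\sum_{n\ge0}h_n$. Let $\cQ=\bigoplus_{n\ge0,m\in\ZZ}\Lambda_nY^m$ be the algebra in which $Y\varphi=t^{-n}\varphi Y$ for $\varphi\in\Lambda_n$. It acts on $\Lambda$, with $Y$ acting on $\Lambda_n$ as $t^{-n}$. Elements of $\Lambda_nY^m$ have \emph{degree} $n$ and, if $n>0$, \emph{slope} $m/n$. Elements of equal slope commute. We allow series that are infinite in the degree, and we order products over rational slopes increasingly from left to right.

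There are unique series $\Pi_\nu=1+(\text{terms of slope }\nu)$, for $0<\nu\le1$, such that
\begin{equation}\label{eq:Pi}
(1-YH)\prod_{0<\nu\le1}\Pi_\nu=1-Y\Pi_1 .
\end{equation}
Adjoin central variables $u_{f,e}$ of degree $0$, and put $u^\sigma=\prod u_{f_i,e_i}$. For $\nu=b/a$ in lowest terms, let $\phi_\nu\colon\Lambda[u]\to\cQ[u]$ be the $\QQ(t)$-algebra homomorphism that sends $h_k$ to the degree $ka$ part of $\Pi_\nu$, and $u_{f,e}$ to $u_{f,ae}$. Let $\psi_m$ be the substitution $t\mapsto t^m$, $p_j\mapsto p_{mj}$, $u_{f,e}\mapsto u_{mf,e}$, and let $\Exp\varphi=\exp\sum_{m\ge1}\psi_m\varphi/m$.

There is a unique series $\cL=\sum_{n\ge1}\cL_n$, with $\cL_n\in\Lambda_n[u]$ and $\cL_1=u_{1,1}p_1/(t-1)$, for which $\cA=\Exp(t\cL)$ and $\cB=\Exp\cL$ satisfy
\begin{equation}\label{eq:AB}
\cB=\Bigl(\prod_{0<\nu<1}\phi_\nu(\cA/\cB)\Bigr)\phi_1(\cA)\cdot1 .
\end{equation}
Both equations are solved degree by degree, by finite linear algebra. If $\cA_\sigma$ is the coefficient of $u^\sigma$ in $\cA$, and $Q_\lambda(t)$ is the Hall--Littlewood function, then
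\begin{equation}\label{eq:J}
J_{r,\sigma}(t)=(-1)^nt^{-d\binom{r+1}2}\ang{\cA_\sigma,\,\omega Q_{(d^r)}(t)} .
\end{equation}
The function $K_{r,\sigma}$ is computed from $\cA\cB$ by the finite procedure of Section~\ref{sec:pencils}.

For unramified fields the recursion has the same shape as the one in \cite{Sh}. Put $T\varphi=\phi_1(\varphi)\cdot1$, and let $I_m(t)$ be the polynomial that counts monic irreducibles of degree $m$. Setting $u_{f,e}=0$ for $e>1$ turns \eqref{eq:AB} into $\cB=T\cA$. Since $\cA=\prod_m(\psi_m\cB)^{I_m(t)}$, the terms linear in $u$ give
\[
(1-tT)\cA_{(n^1)}=\sum_{1\ne m\mid n}I_m(t)\,\psi_m\bigl(T\cA_{((n/m)^1)}\bigr).
\]
For example, for a $3\times3$ matrix and for a $2\times2$ pencil one finds
\begin{align*}
\alpha_3((3^1);F)&=\frac{(q-1)(q^2-1)^2(q^{14}+2q^8+3q^7+2q^6+1)}{3(q^5-1)(q^6-1)(q^8-1)},\\
\rho_2((2^1);F)&=\frac{q^6-q^5+q^4+2q^3+q^2-q+1}{2(q^2+1)(q^2+q+1)^2}.
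\end{align*}

Two difficulties appear when $r>1$. First, $\det\Xi$ is not Haar distributed: its law is weighted by orbital integrals. We take from Kivinen and Tsai \cite{KT} the idea of collecting these integrals in a symmetric function, on which each Newton slope acts by a ring homomorphism. They treat tame elements. To cover all elements we use the reduction method of Deligne and Lusztig \cite{DL} and a theorem of He and Nie \cite{HN}. Second, $\det\Xi$ can vanish modulo $\pi$ when $\Xi$ does not, so $\rho_r$ does not follow from the monic case by Hensel's lemma. We handle this by showing that the law of the splitting type is a trace on the Hall algebra of matrix pencils.

\section{Notations and generalities}

We write $\varphi(q)$ for the value of $\varphi$ at $t=q$, so that $(\psi_m\varphi)(q)=\psi_m(\varphi(q^m))$. The letter $P$ denotes a monic irreducible polynomial over $\kappa$. Since $\sum_{\deg P\mid m}\deg P=q^m$,
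\begin{equation}\label{eq:euler}
\cA(q)=\prod_P(\psi_{\deg P}\cB)(q).
\end{equation}

\subsection{Haar measure}\label{sec:haar}
We give $\cO^m$ volume $1$. A \emph{random lift} of a point of $\kappa^m$ is a Haar element of its residue class. Consider a morphism between open subschemes of affine spaces over $\cO$ whose differential at a $\kappa$-point is surjective. By Hensel's lemma it maps the residue class of that point onto the residue class of the image, and it maps a random lift to a random lift. In particular, the factorization $g=\prod_Pg_P$ of monic polynomials, with $g_P$ congruent to a power of $P$, preserves measure.

\subsection{Symmetric functions}\label{sec:sym}
Let $N$ be a finite $\kappa[X]$-module. Let $\Phi(N)$ be the series in which the monomial with exponents $(n_1,\dots,n_l)$ has as its coefficient the number of filtrations of $N$ by submodules with successive quotients of dimensions $n_1,\dots,n_l$. It is a symmetric function, and it is multiplicative over primary parts. If $N$ is $P$-primary of type $\lambda$, then $\Phi(N)=(\psi_{\deg P}\tilde H_\lambda)(q)$, where $\tilde H_\lambda$ is the modified Hall--Littlewood function \cite[Section 2]{Ram}.

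Put $U_\lambda=t^{\sum i\lambda_i}Q_\lambda(t^{-1})$, and let $N_\lambda$ be the module of type $\lambda$ over $\kappa[[X]]$. We use three facts from \cite[Chapters II and III]{Mac}.
\begin{enumerate}
\item[(a)] $\ang{\tilde H_\lambda,U_\eta}(q)$ equals $\#\Aut N_\lambda$ if $\lambda=\eta$, and $0$ otherwise.
\item[(b)] $U_\lambda(q)U_\eta(q)=\Ex\, U_\zeta(q)$, where $N_\zeta$ is the middle term of a uniform element of $\Ext^1(N_\lambda,N_\eta)$.
\item[(c)] $\sum_{m\ge0}U_{(m)}z^m=\exp\sum_{j\ge1}(t^j-1)p_jz^j/j$.
\end{enumerate}
Here (b) is the description \cite[III (3.4)]{Mac} of the Hall algebra, rewritten with Riedtmann's formula (see \cite{Sch}) and the equality $\#\Hom=\#\Ext^1$.

\subsection{Lattices}
Let $V$ be a finite product of local fields and let $C$ be a compact open subring. Normalize the additive Haar measure by $\vol C=1$. A \emph{$C$-lattice} is a compact open $C$-submodule of $V$. The group $V^\times$ has finitely many orbits on these. If $\cX$ is a $V^\times$-set with finitely many orbits and compact open stabilizers, its \emph{mass} is $\|\cX\|=\sum_{\text{orbits}}1/\vol(\Stab)$. If $\cX\to\cX'$ is equivariant and all its fibers have $c$ elements, then $\|\cX\|=c\|\cX'\|$.

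Let $x\in C\cap V^\times$ be such that $C/xC$ is a quotient of $\kappa[X]$. We define
\[
W(C)=\sum_{M}\frac{\Phi(M/xM)}{\vol(\Stab M)},
\]
where $M$ runs over the orbits of $C$-lattices. The coefficients of $W(C)$ are the masses of the sets of chains of $C$-lattices $M_0\supseteq\dots\supseteq M_l=xM_0$ with quotients of given dimensions. For monic squarefree $g\in\cO[X]$ we take $C=\cO[X]/\ang g$ and $x=\pi$, and write $W(g)$. The next two lemmas are forms of the Weyl integration formula and of parabolic descent.

\begin{lem}\label{weyl}
Let $N$ be a $\kappa[X]$-module of dimension $n$, and let $g_N$ be the characteristic polynomial of a random lift of the matrix of $X$ on $N$. For measurable $\varphi\ge0$,
\[
\frac{\Ex\,\varphi(g_N)}{\#\Aut N}=\int\varphi(g)\,\|\{M:M/\pi M\cong N\}\|\,dg,
\]
where $g\in\cO[X]$ is monic of degree $n$ and $M$ is an $\cO[X]/\ang g$-lattice.
\end{lem}
\begin{proof}
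Let $A_g$ be the companion matrix of $g$. The map $(\gamma,g)\mapsto(A,v)=(\gamma A_g\gamma^{-1},\gamma e_1)$ is an open immersion over $\ZZ$ of $\GL_n\times\mathbb A^n$, with image the pairs in which $v$ is cyclic. Its Jacobian is therefore $\pm(\det\gamma)^m$, and scaling $\gamma$ shows that $m=1-n$. So $dA\,dv=|\det\gamma|\,d^\times\gamma\,dg$, where $d^\times\gamma=|\det\gamma|^{-n}d\gamma$.

The coset $\GL_n(\cO)\gamma$ corresponds to the $\cO$-lattice $M=\gamma^{-1}\cO^n$ in $F[X]/\ang g$, and $|\det\gamma|=1/\vol M$. The pair $(A,v)$ is integral exactly when $XM\subseteq M$ and $1\in M$. Integrate $\varphi$ over the integral pairs with reduction $N$, and divide by $\vol\GL_n(\cO)$. This gives the formula, with the mass replaced by $\sum_{M\ni1}1/\vol M$. In the orbit of a lattice $M$, those containing $1$ are the $c^{-1}M$ with $c\in(M\cap V^\times)/\Stab M$. They contribute
\[
\sum_c\frac{\vol(c\Stab M)}{\vol(\Stab M)\vol M}=\frac1{\vol(\Stab M)}.\qedhere
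\]
\end{proof}

\begin{lem}\label{descent}
If $g_1,g_2$ are monic and $g_1g_2$ is squarefree, then $W(g_1g_2)=W(g_1)W(g_2)$.
\end{lem}
\begin{proof}
Write $V=V_1\times V_2$. A chain of $\cO$-lattices $M_0\supseteq\dots\supseteq M_l=\pi M_0$ induces a chain $M^1$ in $V_1$ by intersection and a chain $M^2$ in $V_2$ by projection. By lifting a basis adapted to $M^2$, we see that the chains inducing a given pair are the $(1+\eta)(M^1\oplus M^2)$, with $\eta\in\Hom_F(V_2,V_1)/\mathcal H$. Here $\mathcal H=\{\eta:\eta M^2_i\subseteq M^1_i\text{ for all }i\}$.

Such a chain is $X$-stable exactly when $M^1$ and $M^2$ are $X$-stable and $X\eta-\eta X\in\mathcal H$. The operator $\eta\mapsto X\eta-\eta X$ has determinant $\pm\Res(g_1,g_2)$, so there are $|\Res(g_1,g_2)|^{-1}$ choices. This number is the index of $C$ in $C_1\times C_2$, so it cancels the change in the normalization of the volume.
\end{proof}

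\section{The inversion formula}

Let $\iota$ be the ring involution of $\Lambda[u]$ and of $\cQ[u]$ given by $t\mapsto t^{-1}$, $p_j\mapsto-p_j$, $Y\mapsto Y^{-1}$, with the $u_{f,e}$ fixed. It commutes with every $\psi_m$, respects the action of $\cQ$ on $\Lambda$, and sends $H$ to $H^{-1}$. This section is purely algebraic, and its goal is the following.

\begin{prop}\label{inversion}
Equations \eqref{eq:Pi} and \eqref{eq:AB} have unique solutions of the stated form. Their coefficients lie in $\QQ[t^{\pm1},(1-t^c)^{-1}:c\ge1]$, and $\iota\cB=\cA$.
\end{prop}

\subsection{Factorization by slopes}
A series $1+(\text{terms with slopes in }(0,1))$ factors uniquely as an ordered product of series $1+(\text{terms of slope }\nu)$, with $0<\nu<1$. Indeed, its component in $\Lambda_nY^m$ is that of the factor of slope $m/n$, plus products of terms of smaller degree. So, with $\Omega=\prod_{0<\nu<1}\Pi_\nu$, equation \eqref{eq:Pi} is equivalent to
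\begin{equation}\label{eq:Omega}
(1-YH)\Omega=\Pi_1^{-1}-Y .
\end{equation}

\begin{lem}\label{unique}
Equation \eqref{eq:Omega} has a unique solution, also after the substitution $t=q$, and its coefficients are Laurent polynomials in $t$. On $\Lambda_n$ we have $T=t^{-\binom{n+1}2}\nabla$, where $\nabla$ is triangular in the basis $h_\lambda$, with diagonal entries $t^{-\sum\binom{\lambda_i}2}$.
\end{lem}
\begin{proof}
Write the degree $n$ parts of $\Omega$ and $\Pi_1^{-1}$ as $\Omega_n(Y)$ and $\theta_nY^n$, with $Y$ on the right. For $n\ge1$ the equation is the identity of ordinary polynomials
\[
(1-t^{-n}Y)\Omega_n(Y)=\theta_nY^n+t^{-n}Y\sum_{j=1}^nh_j\Omega_{n-j}(Y).
\]
Setting $Y=t^n$ determines $\theta_n$. Division then determines $\Omega_n$, which is divisible by $Y$ and has degree less than $n$ in $Y$, as required.

Modulo products of symmetric functions of positive degree we get $\theta_n\equiv-t^{-n^2}h_n$, so $\phi_1(h_n)\equiv t^{-n^2}h_nY^n$. Write $\phi_1(\varphi)=t^{-\binom{n+1}2}\nabla(\varphi)Y^n$ for $\varphi\in\Lambda_n$. Then $\nabla$ is a ring endomorphism of $\Lambda$ with $\nabla h_n\equiv t^{-\binom n2}h_n$, and the last claim follows.
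\end{proof}

\subsection{Reflection of slopes}
Define $\tau(\varphi Y^m)=\phi_1(\varphi)Y^m$. By Lemma~\ref{unique} this is an automorphism of $\cQ[u]$. It fixes $Y$, preserves degrees and raises slopes by $1$. Moreover, $T(Z\cdot\varphi)=\tau(Z)\cdot T\varphi$ for $Z\in\cQ[u]$.

\begin{lem}\label{reflect}
We have $T\iota T=\iota$, and $\tau\iota\phi_\nu=\phi_{1-\nu}\iota$ for $0<\nu<1$.
\end{lem}
\begin{proof}
The automorphism $\tau'=\iota\tau^{-1}\iota$ is $\QQ(t)$-linear, fixes $Y$ and raises slopes by $1$. Write \eqref{eq:Omega} as $(1-YH)\Omega=\tau(H^{-1}-Y)$, apply $\iota\tau^{-1}$, and multiply on the left by $-Y$. The result is $\tau'(H^{-1}-Y)\,\tau'(\iota\Omega)=1-YH$, that is,
\[
(1-YH)\,\tau'(\iota\Omega)^{-1}=\tau'(H)^{-1}-Y .
\]
By Lemma~\ref{unique}, $\tau'(H)=\Pi_1=\tau(H)$ and $\tau'(\iota\Omega)^{-1}=\Omega$. The first equality gives $\tau'=\tau$, hence $\tau\iota\tau=\iota$ and $T\iota T=\iota$. Factoring the second by slopes gives $\tau(\iota\Pi_\nu)=\Pi_{1-\nu}^{-1}$. So the ring homomorphisms $\tau\iota\phi_\nu$ and $\phi_{1-\nu}\iota$ agree on every $h_k$. They agree on $t$, and they agree on $u_{f,e}$ because $\nu$ and $1-\nu$ have the same denominator.
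\end{proof}

\begin{proof}[Proof of Proposition~\ref{inversion}]
For $\nu<1$ the map $\phi_\nu$ at least doubles degrees. So the degree $n$ part of \eqref{eq:AB} expresses $(1-tT)\cL_n$ through $\cL_1,\dots,\cL_{n-1}$. For $n=1$ it reads $0=0$. For $n\ge2$ the eigenvalues of $tT$ are negative powers of $t$. This proves existence, uniqueness and the claim on the coefficients.

Now apply $T\iota$ to \eqref{eq:AB}. By Lemma~\ref{reflect},
\[
T\iota\cB=\Bigl(\prod_{0<\nu<1}\phi_{1-\nu}(\iota\cA/\iota\cB)\Bigr)\cdot\iota\cA,
\qquad\text{so}\qquad
\iota\cA=\Bigl(\prod_{0<\nu<1}\phi_\nu(\iota\cB/\iota\cA)\Bigr)\cdot T\iota\cB .
\]
Put $\cL'=t^{-1}\iota\cL$. Then $\iota\cA=\Exp\cL'$, $\iota\cB=\Exp(t\cL')$ and $\cL'_1=\cL_1$. Thus $\cL'$ solves \eqref{eq:AB}, and $\cL'=\cL$.
\end{proof}

\section{The eigenvalues of a random lift}

For a finite $\kappa[X]$-module $N$, put $\mu(N)=\Ex\,u^{\sigma(g_N)}$, with $g_N$ as in Lemma~\ref{weyl}. Here we evaluate it.

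\begin{prop}\label{lift}
If the $P$-primary part of $N$ has type $\lambda_P$, then
\[
\mu(N)=\prod_P\bigl(\psi_{\deg P}\ang{\cB,U_{\lambda_P}}\bigr)(q).
\]
\end{prop}

We iterate Newton polygons, in the manner of Ore and MacLane. To avoid extracting roots of $\pi$, we work in general regular local rings.

\subsection{Curves and Newton polygons}
A \emph{chart} is a complete regular local ring $R$ of dimension two, with finite residue field, together with an element $x$ such that $R/xR$ is a discrete valuation ring of positive characteristic. In this section $\kappa$ and $q$ refer to the chart at hand. We choose $y$ with $R/xR=\kappa[[y]]$, and a set of \emph{digits}, that is, representatives of $\kappa$ in $R$ including $0$.

A \emph{curve of degree $n$} is a quotient $C=R/\ang g$ with $\len R/\ang{g,x}=n$. Let $\cD_n(R)$ be the set of these. For $m\ge1$, the element $g$ is not a zero divisor modulo $x^m$. It follows that
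\begin{equation}\label{eq:lifts}
\parbox{0.8\textwidth}{the ideals $\ang{g',x^{m+1}}$ with $\ang{g',x^m}=\ang{g,x^m}$ are the ideals $\ang{g+x^mh,x^{m+1}}$, one for each class $h\in R/\ang{g,x}$.}
\end{equation}
So every curve has a unique generator of the form
\[
g=y^n+\sum_{i\ge1}\sum_{0\le j<n}c_{ij}x^iy^j
\]
with digits $c_{ij}$. We put on $\cD_n(R)$ the measure in which the curves with a given ideal $\ang{g,x^m}$ have measure $q^{-nm}$. It does not depend on any choices. It has total mass $q^{-n}$, and it makes the digits independent and uniform.

The \emph{branches} of $C$ are the curves given by the prime factors of $g$. A branch is a compact open subring of a local field, with normalized valuation $v$. It has a residue degree $f$ over $\kappa$, an index $e=v(x)$ and a \emph{slope} $\min(1,v(y)/v(x))$. Its degree is $ef$.

Let $\nu=b/a\in(0,1]$ be in lowest terms, and put $z=y^a/x^b$. If $\nu<1$, choose integers with $i_0a+j_0b=1$, and put $x_\nu=x^{i_0}y^{j_0}$ and $S=R[x_\nu,z^{\pm1}]$. If $\nu=1$, put $x_\nu=x$ and $S=R[z]$. Each monomial $x^iy^j$ is $x_\nu^{ia+jb}$ times a power of $z$. The monomial valuation with weights $a,b$ on $x,y$ has graded ring $\kappa[x,y]$. Hence $S/x_\nu S$ is $\kappa[z^{\pm1}]$ if $\nu<1$, and $\kappa[z]$ if $\nu=1$.

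For each prime $P$ of $S/x_\nu S$, the completion $R_{\nu,P}$ of $S$ at $\ang{x_\nu,P}$, with the element $x_\nu$, is a chart. Its residue field has size $q^{\deg P}$. Let $g_\nu$ be $g$ divided by the largest power of $x_\nu$ that divides it in $S$. The curves $C_{\nu,P}=R_{\nu,P}/\ang{g_\nu}$ are the \emph{strict transforms} of $C$.

\begin{lem}\label{branch}
The branches of $C$ of slope $\nu$ correspond bijectively, with their multiplicities, to the branches of the curves $C_{\nu,P}$. A branch of $C_{\nu,P}$ with invariants $(f,e)$ comes from a branch with the same field and with invariants $(f\deg P,ae)$.
\end{lem}
\begin{proof}
The map $g\mapsto g_\nu$ is multiplicative, so let $C$ be a branch, with field $K$. The ring $S/\ang{g_\nu}$ has no $x_\nu$-torsion. So it is either zero (when $\nu<1$ and $y=0$ in $K$) or the subring of $K$ generated by $C$ and the generators of $S$. If the slope is not $\nu$, this subring contains an element of negative valuation, and so it equals $K$. In these cases $g_\nu$ is a unit in every $R_{\nu,P}$. If the slope is $\nu$, the subring is finite over $C$. It is then a complete local domain, so it equals $C_{\nu,P}$ for a single $P$. Finally $v(x)=av(x_\nu)$, and $C$ is recovered as the image of $R$.
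\end{proof}

Put $\epsilon_\nu(k)=(k^2ab+ka+kb-k)/2$.

\begin{lem}\label{newton}
Fix integers $n_{\nu,P}\ge0$, almost all zero, and put $k_\nu=\sum_Pn_{\nu,P}\deg P$. The curves with $\deg C_{\nu,P}=n_{\nu,P}$ for all $\nu,P$ form an open set. The strict transforms map it homeomorphically onto $\prod\cD_{n_{\nu,P}}(R_{\nu,P})$, and carry its measure to $q^{-E}$ times the product measure, where
\[
E=\sum_\nu\epsilon_\nu(k_\nu)+\sum_{\nu<\nu'}k_\nu b_\nu\,k_{\nu'}a_{\nu'}\qquad(\nu=b_\nu/a_\nu).
\]
\end{lem}
\begin{proof}
The degree of these curves is $n=\sum k_\nu a_\nu$. Let $\Delta$ be the convex function on $[0,n]$ with $\Delta(n)=0$ which, as $j$ decreases, grows at rate $\nu$ on an interval $[j_\nu,j_\nu+k_\nu a_\nu]$, for the successive slopes $\nu$ in increasing order. The reduction of $g_\nu$ modulo $x_\nu$ is read off from the terms of $g$ of least weight, and it must be a unit times $\prod_PP^{n_{\nu,P}}$. Going through the sides of $\Delta$ in order, starting from the term $y^n$, we see that this prescribes exactly the digits $c_{ij}$ with $i\le\Delta(j)$. Those with $i<\Delta(j)$ vanish. So our set is open, and its measure is $q$ to the power
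\[
-n-\sum_{j<n}\lfloor\Delta(j)\rfloor=-E-\sum_\nu k_\nu .
\]
The target has measure $q^{-\sum k_\nu}$. It remains to compare the two probability spaces.

Group the free digits into blocks $(\nu,m)$ with $m\ge1$, defined by $j_\nu\le j<j_\nu+k_\nu a_\nu$ and $i-\Delta(j)=m/a_\nu$. Order the blocks by $m/a_\nu$, breaking ties by increasing $\nu$. The class of $g_\nu$ modulo $x_\nu^{m+1}$ depends only on the digits whose distance, in the $i$-direction, from the line through the side $\nu$ is at most $m/a_\nu$. By convexity, the free ones among these lie in the block $(\nu,m)$ or in earlier blocks.

The monomials of the block $(\nu,m)$ enter $g_\nu$ as $x_\nu^m$ times $k_\nu$ consecutive powers of $z$. For $\nu=1$ these powers start at $z^0$. They form a basis of $S/\ang{g_\nu,x_\nu}=\prod_PC_{\nu,P}/\ang{x_\nu}$. Fix the earlier blocks. By \eqref{eq:lifts}, the values of the block $(\nu,m)$ then correspond bijectively to the ways of lifting the curves $(C_{\nu,P})_P$ from precision $x_\nu^m$ to precision $x_\nu^{m+1}$. Induction along the blocks proves the lemma.
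\end{proof}

\subsection{Lattices and strict transforms}
In this subsection and the next, symmetric functions have complex coefficients, and $t=q$ in $\cQ$.

\begin{lem}\label{key}
For each $q$ and $\nu=b/a\in(0,1]$ there is an algebra endomorphism $\nabla_\nu$ of the symmetric functions, multiplying degrees by $a$, with the following property. In every chart with residue field of size $q$, if $C$ is a branch of slope $\nu$ and $C_{\nu,P}$ is its nontrivial strict transform, then
\[
W(C)=\nabla_\nu\,\psi_{\deg P}W(C_{\nu,P}).
\]
\end{lem}
\begin{proof}
If $\nu=1$ and $P=z$, we replace $y$ by $y+x$. This changes neither the ring $S$ nor the strict transform, and it makes $z$ a unit there. More generally, let $C$ be any reduced curve of degree $n=ka$ with $v(z)=0$ on all its branches. Put $V=C[1/x]$ and $C'=S/\ang{g_\nu}=\prod_PC_{\nu,P}\subseteq V$. With respect to $x_\nu$ we have $W(C')=\prod_P\psi_{\deg P}W(C_{\nu,P})$.

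Call a quantity \emph{universal} if it depends only on $q$, $\nu$, $k$ and on combinatorial indices. We first show that $W(C)$ is a universal linear function of $W(C')$. We may assume $n\ge2$, since $C=C'$ when $n=1$.

Every element of $C'$ is uniquely a sum $\sum c_{ij}x^iy^j$ with digits $c_{ij}$, over the pairs with $0\le j<n$ and $ia+jb\ge0$. Indeed, the monomials of weight $m$ give a basis of $x_\nu^mC'/x_\nu^{m+1}C'$. The elements of $C$ are the sums supported on $i\ge0$. So the index $[C':C]$ is universal. For $\nu=1$ it is $q^{\binom n2}$, and this count does not need $z$ to be a unit.

\emph{Step 1: flags.}
A \emph{flag} is a decreasing sequence $M=(M_i)_{i\in\ZZ}$ of $C$-lattices, with quotients of length one and $M_{i+n}=xM_i$. Let $\fS$ be the group of permutations $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. This is the extended affine Weyl group of $\GL_n$, with length function $\ell$. Its simple reflection $s_i$ exchanges $i-1$ and $i$ modulo $n$, and its elements of length zero are the shifts.

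Let $w=\pos(M,M')\in\fS$ be the Jordan--H\"older permutation: $w(i)$ is the largest $j$ with $M'_i\cap M_j\not\subseteq M'_{i+1}$. Then $\pos(M',M)=w^{-1}$, and
\begin{equation}\label{eq:len}
\len M'_i/(M'_i\cap M_j)=\#\{i'\ge i:w(i')<j\}.
\end{equation}
The \emph{$s_i$-panel} of $M'$ consists of the flags that agree with $M'$ at all indices not congruent to $i$. It has $q+1$ elements if $yM'_{i-1}\subseteq M'_{i+1}$, and one element otherwise. A flag $M$ induces on $M'_{i-1}/M'_{i+1}$ a filtration with exactly one intermediate term. Comparing this term with $M'_i/M'_{i+1}$ gives:
\begin{itemize}
\item[($*$)] For a flag $M$ and an $s$-panel, there is $w$ with $\ell(ws)>\ell(w)$ such that $\pos(M,M')=w$ for exactly one $M'$ in the panel, and $\pos(M,M')=ws$ for all the others.
\end{itemize}
By induction on the length, ($*$) implies that $\pos(M,M'')=\pos(M,M')\pos(M',M'')$ whenever the lengths add in this product.

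Let $\cX_w=\{M:\pos(M,yM)=w\}$. If it is nonempty, then $w(i)>i$ for all $i$, and $\sum_{i=1}^n(w(i)-i)=n\len(M_0/yM_0)=nkb$. This leaves a universal finite set of $w$.

By \eqref{eq:len}, $w$ determines which equalities $yM_i+M_n=M_j$ hold. So it determines whether $M$ refines the radical series of $M_0/xM_0$, and if so, the type $\lambda$ of this module. For a lattice $M_0$ of type $\lambda$, the number of such refinements is a product of $q$-factorials depending only on $\lambda$. Hence $W(C)$ is a universal linear function of the masses $\|\cX_w\|$.

\emph{Step 2: reduction.}
Let $\ell(sw)<\ell(w)$. By ($*$), $\cX_w$ is in equivariant bijection with the set of pairs $M\ne M'$ that lie in a common $s$-panel and satisfy $\pos(M',yM)=sw$. We count the $M$ for a given $M'$, by applying ($*$) to the panel of $yM'$. This gives
\[
\|\cX_w\|=\begin{cases}\|\cX_{sws}\|,&\ell(sws)=\ell(w),\\
(q-1)\|\cX_{sw}\|+c\,\|\cX_{sws}\|,&\ell(sws)=\ell(w)-2.\end{cases}
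\]
Here $c\in\{0,q\}$, and $c+1$ is the size of the $s$-panel of a flag in $\cX_{sws}$. By \eqref{eq:len}, $c$ depends only on $q$, $s$ and $w$. If $\ell(sws)=\ell(w)$ and $sws\ne w$, then left multiplication by $s$ shortens $w$ or $sws$. So the first equality holds whenever $\ell(sws)=\ell(w)$.

He and Nie \cite[Section 2]{HN} prove the following; we apply it to $\fS$ modulo the central shift by $n$. Every $w$ can be brought, by conjugations by simple reflections none of which increases the length, to an element $w_0\xi$ with these properties:
\begin{itemize}
\item $w_0$ lies in the finite group $\fS_\Sigma$ generated by a proper subset $\Sigma$ of the simple reflections;
\item $\xi$ is shortest in $\fS_\Sigma\xi\fS_\Sigma$, and $\xi\Sigma\xi^{-1}=\Sigma$;
\item $\ell(\xi^m)=m\ell(\xi)$ for all $m\ge1$.
\end{itemize}
By induction on the length, each $\|\cX_w\|$ is a universal linear combination of such masses $\|\cX_{w_0\xi}\|$.

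\emph{Step 3: only shifts contribute.}
Let $M\in\cX_{w_0\xi}$. We claim that $\pos(M,y^mM)\in\xi^m\fS_\Sigma$ for all $m\ge0$. Assume this for $m$. By ($*$), we can move from $y^mM$ through $\Sigma$-panels to a flag $M'$ with $\pos(M',y^{m+1}M)=\xi$. Again by ($*$), $\pos(M,M')=\xi^mw_1$ with $w_1\in\fS_\Sigma$. Since $\xi$ permutes the simple roots of $\Sigma$,
\[
\ell(\xi^mw_1\xi)=\ell(\xi^{m+1})+\ell(w_1)=\ell(\xi^mw_1)+\ell(\xi).
\]
So $\pos(M,y^{m+1}M)=\xi^mw_1\xi$, which proves the claim.

As $z$ is a unit of the compact ring $C'$, some power $z^m$ with $m\ge1$ fixes $M$. Then $y^{am}M=x^{bm}M$ is a shift of $M$, and the claim forces $\ell(\xi)=0$. Thus $\xi$ is the shift by $kb$.

\emph{Step 4: the remaining masses.}
Let $\xi$ be this shift, and let $I=\{i\in\ZZ:s_i\notin\Sigma\}$. This set is nonempty and invariant under translation by $ka$ and $kb$, hence by $k$. For $M\in\cX_{w_0\xi}$ and $i\in I$ we have $yM_i=M_{i+kb}$. So $(M_i)_{i\in I}$ is a chain of $C'$-lattices with $x_\nu M_i=M_{i+k}$.

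Conversely, fix such a chain, with $\len_R M_i/M_j=j-i$. We count its refinements in $\cX_{w_0\xi}$. Its successive quotients are $\kappa$-vector spaces, so any $x$-periodic choice of complete flags of subspaces in them is a flag of $C$-lattices. Let $G$ run over the successive quotients in one $x_\nu$-period. Since $\gcd(a,b)=1$, the spaces $y^mG$ with $0\le m<a$ represent all successive quotients modulo $x$, once each. Write the flag chosen in $y^mG$ as $y^m\mathcal F_m$. Our count is then the product over $G$ of the number of sequences $\mathcal F_0,\dots,\mathcal F_a$ of complete flags in $G$ such that $\mathcal F_a=z^{-1}\mathcal F_0$ and consecutive flags have the relative positions prescribed by $w_0$.

This number is a trace on the space of functions on complete flags: that of the operator induced by $z$, composed with a universal operator commuting with $\GL(G)$. So it is a universal linear combination of the characters of the constituents of this representation, evaluated at $z$. By Steinberg \cite{St}, those characters are integer combinations of the permutation characters on partial flags. Hence our count is a universal linear combination of the numbers of refinements, of the various types, to $x_\nu$-periodic chains of $C'$-lattices.

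Now take masses, and recall that $[C':C]$ is universal. We find that $\|\cX_{w_0\xi}\|$ is a universal linear combination of the coefficients of $W(C')$. With Steps 1--3 this gives a universal linear map $\nabla_\nu$ such that $W(C)=\nabla_\nu W(C')$.

\emph{Step 5: multiplicativity.}
Take $R=\kappa[[x,y]]$ and a partition $\lambda$. By Lemmas~\ref{branch} and~\ref{newton}, there are distinct branches of slope $\nu$ whose strict transforms are Eisenstein curves of degrees $\lambda_i$ in $R_{\nu,z-1}=\kappa[[x_\nu,z-1]]$. An Eisenstein curve of degree $m$ is a discrete valuation ring, and it has $W=h_m/(1-q^{-1})$. In both charts curves are given by Weierstrass polynomials, so Lemma~\ref{descent} applies. Applied to the union of our branches, it gives $\nabla_\nu h_\lambda=\prod\nabla_\nu h_{\lambda_i}$.
\end{proof}

Extend $\nabla_\nu$ by $u_{f,e}\mapsto u_{f,ae}$. For a reduced curve with branches $C_i$, put $\wt(C)=\prod u_{f_i,e_i}W(C_i)$. For other curves put $\wt(C)=0$. Lemmas~\ref{branch} and~\ref{key} give
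\begin{equation}\label{eq:wt}
\wt(C)=\prod_{\nu,P}\nabla_\nu\,\psi_{\deg P}\wt(C_{\nu,P}).
\end{equation}

Say that a curve of degree $n\ge2$ \emph{stalls} if one of its strict transforms again has degree $n$. Then $\nu=1$ and $\deg P=1$. For a reduced curve this enlarges $C$ by the index $q^{\binom n2}$ inside its normalization, so it can happen only finitely many times in a row. By Lemma~\ref{newton} and induction, first on $n$ and then on the number of stalls, the reduced curves form an open set on which $\wt$ is locally constant. In particular $\wt$ is measurable.

Put $\cB[R]=\sum_n\int_{\cD_n(R)}\wt(C)\,dC$. For $\varphi$ of degree $k$, put $\tilde\phi_\nu(\varphi)=q^{-\epsilon_\nu(k)}\nabla_\nu(\varphi)Y^{kb}$. This is a ring homomorphism, because $\epsilon_\nu(k+k')=\epsilon_\nu(k)+\epsilon_\nu(k')+kk'ab$. When the integrals converge absolutely, Lemma~\ref{newton} and \eqref{eq:wt} give
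\begin{equation}\label{eq:chart}
\cB[R]=\prod_{0<\nu\le1}\tilde\phi_\nu\Bigl(\prod_P\psi_{\deg P}\cB[R_{\nu,P}]\Bigr)\cdot1 .
\end{equation}
The second sum in $E$ is produced by moving the powers of $Y$ to the right.

\subsection{The slope homomorphisms}
We identify the maps $\nabla_\nu$ by computing the law of the determinant in two ways.

\begin{lem}\label{identify}
The map $\tilde\phi_\nu$ is the value of $\phi_\nu$ at $t=q$. In particular $\nabla_1=\nabla(q)$.
\end{lem}
\begin{proof}
Take $\cO=\kappa[[x]]$ and $R=\cO[[y]]$, and set all $u_{f,e}=1$. Every chart that occurs is a power series ring over its residue field. So $\wt=W$ by Lemma~\ref{descent}, and the integrals converge by Lemma~\ref{weyl}. Let
\[
Z=\sum_{n\ge0}\int W(g)\,Y^{v(g(0))}\,dg,
\]
over monic $g\in\cO[y]$ of degree $n$, and let $Z^+$ be the part with $g\equiv y^n\bmod x$. In each degree these are power series in $Y$.

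Fix a partial flag in $\kappa^n$, and let $\mathfrak p$ be the algebra of matrices preserving it. By Lemma~\ref{weyl}, the coefficient in $Z$ of the corresponding monomial is
\begin{equation}\label{eq:coef}
\frac1{\#\mathfrak p^\times}\sum_{A\in\mathfrak p}D_{\dim\ker A},\qquad\text{where}\quad D_c=Y^c\prod_{j=1}^c\frac{1-q^{-j}}{1-q^{-j}Y}.
\end{equation}
Indeed, if $A$ has corank $c$, the determinant of a random lift is a unit times $x^c$ times the determinant of a Haar $c\times c$ matrix. The valuation of the latter has the displayed product as its generating function \cite[Section 10.1]{Ig}. For $Z^+$ the sum runs over nilpotent $A$.

By \eqref{eq:coef}, the $Y^0$ term of $Z$ is $H$. Factoring $g$ into primary parts therefore gives $Z=HZ^+$, and also $\prod_{P\ne z}\psi_{\deg P}\cB[R_{\nu,P}]=H$ for every $\nu$. Next, $v(g(0))$ is the sum of $f\,v(y)$ over the branches. So it equals $\sum k_\nu b_\nu$ plus the same quantity for the strict transform in $R_{1,z}=\cO[[z]]$. Keeping track of it in the derivation of \eqref{eq:chart}, we get
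\begin{equation}\label{eq:Z1}
Z^+=\tilde\Omega\,\tilde\tau(Z),\qquad\text{where}\quad\tilde\Omega=\prod_{0<\nu<1}\tilde\phi_\nu(H),\quad\tilde\tau(\varphi Y^m)=\tilde\phi_1(\varphi)Y^m .
\end{equation}

For the second computation, let $n\ge1$ and let $A$ be uniform in $\mathfrak p$. It is nilpotent with probability $q^{-n}$, by \cite{FH} applied to the diagonal blocks. Let $G\subseteq\kappa^n$ be a subspace of dimension $j$. Given $AG=0$, the induced map on $\kappa^n/G$ is uniform among those preserving the image flag, so $A$ is nilpotent with probability $q^{j-n}$. If $\chi$ is an independent uniform linear form, it follows that
\[
\Pr(G\subseteq\ker A\cap\ker\chi\mid A\text{ nilpotent})=\Pr(G\subseteq\ker A).
\]
As this holds for all $G$, the two random subspaces have the same law. For $c\ge1$ we have $D_c=Y\bigl(q^{-c}D_c+(1-q^{-c})D_{c-1}\bigr)$. Therefore
\[
\Ex[D_{\dim\ker A}\mid A\text{ nilpotent}]=Y\,\Ex[D_{\dim\ker A}].
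\]
In $\cQ$ this says that $Z^+-1=Y(Z-1)$, that is,
\[
(1-YH)Z^+=1-Y=(H^{-1}-Y)Z .
\]
Combining this with \eqref{eq:Z1} gives $(1-YH)\tilde\Omega\,\tilde\tau(Z)=1-Y=\tilde\tau(H^{-1}-Y)\,\tilde\tau(Z)$. Cancelling $\tilde\tau(Z)$, we see that $\tilde\Omega$ and $\tilde\phi_1(H)$ solve \eqref{eq:Omega}. Lemma~\ref{unique} gives $\tilde\phi_\nu(H)=\Pi_\nu(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
By Lemmas~\ref{unique} and~\ref{identify}, the eigenvalues of $\nabla_1$ in degree $n$ lie in $(0,1]$, and the eigenvalue $1$ is simple. So its powers are bounded. By \eqref{eq:wt}, the weight of a reduced curve of degree $n\ge2$ is a power of $\nabla_1$ applied to an expression in weights of curves of smaller degree. By induction, $\wt$ is bounded on $\cD_n(R)$ in terms of $q$ and $n$ alone. Thus \eqref{eq:chart} holds for all charts.

We claim that $\cB[R]=\cB(q)$ for every chart, and prove it in degree $n$ by induction. For $n=1$ both sides are $u_{1,1}p_1/(q-1)$. For $n\ge2$, let $\delta(R)$ be the difference in degree $n$. By \eqref{eq:AB}, \eqref{eq:euler} and Lemma~\ref{identify}, the series $\cB(q)$ also satisfy \eqref{eq:chart}. Subtracting, we get
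\[
\delta(R)=q^{-\binom{n+1}2}\,\nabla_1\sum_{\deg P=1}\delta(R_{1,P}).
\]
The sum has $q$ terms, $\delta$ is uniformly bounded, and $q^{1-\binom{n+1}2}<1$. Iterating gives $\delta=0$.

Now return to the field $F$. By Lemma~\ref{weyl} and Section~\ref{sec:haar}, $\mu$ is multiplicative over primary parts. So let $N$ be $P$-primary of type $\lambda$. Let $R$ be the completion of $\cO[X]$ at $\ang{\pi,P}$. Take $x=\pi$, take for $y$ a monic lift of $P$, and take digits of degree less than $\deg P$. The monic polynomials $g\equiv P^{|\lambda|}$ are exactly the normalized generators of the curves $C\in\cD_{|\lambda|}(R)$, and the two measures agree. By Lemma~\ref{descent}, $\psi_{\deg P}\wt(C)=u^{\sigma(g)}W(g)$.

By Lemma~\ref{weyl}, $\mu(N)/\#\Aut N$ is therefore the coefficient of $(\psi_{\deg P}\tilde H_\lambda)(q)$ in $\psi_{\deg P}\cB[R]=(\psi_{\deg P}\cB)(q)$. Fact (a) of Section~\ref{sec:sym} completes the proof.
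\end{proof}

\section{Random pencils}\label{sec:pencils}

A \emph{pencil} is a rectangular matrix $AX+B$, taken up to constant invertible row and column operations. For a square pencil $E$ over $\kappa$, singular or not, put $\mu(E)=\Ex\,u^{\sigma(\det\tilde E)}$, where $\tilde E$ is a random lift. We extend $\mu$ linearly.

Define the product $E_1E_2$ to be the formal average of the pencils $\left(\begin{smallmatrix}E_2&*\\0&E_1\end{smallmatrix}\right)$ over all values of $*$. This is the law of the middle term of a uniform element of $\Ext^1(E_1,E_2)$. The product is associative, since both bracketings give a block triangular pencil with uniform entries above the diagonal blocks.

An $i\times j$ pencil defines a complex $\sO(-1)^j\to\sO^i$ on the projective line over $\kappa$, in degrees $-1$ and $0$. This gives an equivalence of derived categories \cite{Be}, so we may compute extensions on the projective line. Square pencils with nonzero determinant correspond to torsion sheaves. For $k\ge0$, let $\sP_k$ be the $(k+1)\times k$ pencil corresponding to $\sO(k)$. Its transpose $\sI_k$ corresponds to $\sO(-k-1)[1]$. Let $\Theta_m=\sum\sO_D$, summed over the effective divisors of degree $m$, so that $\Theta_0=1$.

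A word in the letters $\sP_k$, $\sI_k$, $\Theta_m$ is \emph{balanced} if it has as many letters $\sP$ as letters $\sI$. Write $|w|$ for the sum of the indices of the letters $\Theta$ in $w$, and $w^{\mathrm{rev}}$ for the reversed word.

\begin{prop}\label{words}
For each balanced word $w$ there is $K_w\in\QQ(t)[u]$, whose poles in $\mathbb C^\times$ are roots of unity, such that $\mu(w)=K_w(q)$ for every $F$. Moreover,
\[
K_w(t)=t^{|w|}K_{w^{\mathrm{rev}}}(t^{-1}).
\]
\end{prop}

\begin{lem}\label{trace}
If $E_1E_2$ is square, then $\mu(E_1E_2)=\mu(E_2E_1)$.
\end{lem}
\begin{proof}
A random lift of $E_1E_2$ is $\left(\begin{smallmatrix}\tilde E_2&G\\\pi G'&\tilde E_1\end{smallmatrix}\right)$, with independent Haar pencils $G$ and $G'$. Multiply the first block row by $\pi$, divide the first block column by $\pi$, and reverse the order of the blocks. We obtain a random lift of $E_2E_1$, and the determinant changes by a constant factor.
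\end{proof}

\begin{lem}\label{torsion}
Proposition~\ref{words} holds for words in the letters $\Theta_m$.
\end{lem}
\begin{proof}
Let $E_1,E_2$ be torsion sheaves with disjoint supports. Consider the map $(\gamma,\gamma',E_1',E_2')\mapsto\gamma(E'_1\oplus E'_2)\gamma'$. The cokernel of its differential at $(1,1,E_1,E_2)$ is $\Ext^1(E_1,E_2)\oplus\Ext^1(E_2,E_1)=0$. So $\mu(E_1\oplus E_2)=\mu(E_1)\mu(E_2)$, by Section~\ref{sec:haar}. If the support of $AX+B$ avoids $\infty$, then $A$ is invertible, and $-\tilde A^{-1}\tilde B$ is a random lift of $-A^{-1}B$. Exchanging $A$ and $B$ moves $\infty$ to $0$. Hence Proposition~\ref{lift} holds for all torsion sheaves, with $P$ running over the closed points of the projective line.

Put $\Theta(z)=\sum\Theta_mz^m$ and $c_j=(t^j-1)(z_1^j+\dots+z_l^j)$. By facts (b) and (c) of Section~\ref{sec:sym}, the factor of $\Theta(z_1)\cdots\Theta(z_l)$ at $P$ corresponds, under $N_\lambda\mapsto U_\lambda(q^{\deg P})$, to $\exp\sum_jc_{j\deg P}(q)\,p_j/j$. Pairing with this series is the substitution $p_j\mapsto c_{j\deg P}(q)$. By \eqref{eq:euler}, with one more factor $\cB$ for the point $\infty$,
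\[
\mu\bigl(\Theta(z_1)\cdots\Theta(z_l)\bigr)=\Gamma(q;z),\qquad\text{where}\quad\Gamma(t;z)=(\cA\cB)\big|_{p_j=c_j}.
\]
By Proposition~\ref{inversion}, $\iota$ fixes $\cA\cB$. The substitution $(t,z)\mapsto(t^{-1},tz)$ sends $c_j$ to $-c_j$, so $\Gamma(t^{-1};tz)=\Gamma(t;z)$. As $\Gamma$ is symmetric in the $z_i$, comparing coefficients proves the lemma.
\end{proof}

The following relations are known in other normalizations \cite{Ka,Sz}. We derive them in ours.

\begin{lem}\label{relations}
For $k,l\ge0$ and $m\ge1$,
\begin{align}
q^{k+l+2}\,\sI_l\sP_k&=\sP_k\sI_l+(q-1)\Theta_{k+l+1},\label{eq:R1}\\
q^m\Theta_m\sP_k-q^{m+1}\Theta_{m-1}\sP_{k+1}&=\sP_k\Theta_m-\sP_{k+1}\Theta_{m-1},\label{eq:R2}\\
q^m\sI_k\Theta_m-q^{m+1}\sI_{k+1}\Theta_{m-1}&=\Theta_m\sI_k-\Theta_{m-1}\sI_{k+1}.\label{eq:R3}
\end{align}
\end{lem}
\begin{proof}
The products $\sP_k\sI_l$ and $\sP_k\sO_D$ are direct sums, because the groups $\Ext^1$ vanish. The group $\Ext^1(\sI_l,\sP_k)$ is the space of binary forms of degree $k+l+1$, and a nonzero form with divisor $D$ has middle term $\sO_D$. This is \eqref{eq:R1}.

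The group $\Ext^1(\sO_D,\sO(k))$ is free of rank one over $\sO_D$. For $D'\le D$ there are $\#\sO_{D-D'}^\times$ classes that generate the ideal of $D'$. Their middle term has torsion part $\sO_{D'}$, so it is $\sO(k+\deg(D-D'))\oplus\sO_{D'}$. Hence $q^m\Theta_m\sP_k=\sum_j\gamma_j\sP_{k+j}\Theta_{m-j}$, where
\[
\sum_j\gamma_jz^j=\sum_D\#\sO_D^\times\,z^{\deg D}=\frac{1-z}{1-q^2z}.
\]
Clearing the denominator gives \eqref{eq:R2}. Transposition reverses products and fixes $\Theta_m$, so it gives \eqref{eq:R3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{words}]
Order the balanced words first by the number of letters $\sP$ and then by $|w|$. Modulo smaller words, Lemma~\ref{relations} says that adjacent letters of different kinds commute up to a power of $q$. So every word reduces to a word $\mathbf P\boldsymbol\Theta\mathbf I$ in which the letters are sorted by kind.

If $\mathbf P$ is not empty, then Lemma~\ref{trace}, \eqref{eq:R1} and \eqref{eq:R3} give
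\[
\mu(\mathbf P\boldsymbol\Theta\mathbf I)=\mu(\mathbf I\mathbf P\boldsymbol\Theta)=q^{-c}\mu(\mathbf P\boldsymbol\Theta\mathbf I)+(\text{values on smaller words}),
\]
with $c>0$. We solve for $\mu(\mathbf P\boldsymbol\Theta\mathbf I)$ and continue by induction. This expresses $\mu(w)$ through words in the $\Theta_m$, with coefficients in $\ZZ[q^{\pm1},(1-q^c)^{-1}:c\ge1]$ whose form does not depend on $F$. With Lemma~\ref{torsion}, this proves the existence of $K_w$.

The function $w\mapsto K_w(t)$ is invariant under cyclic rotation of words. It respects \eqref{eq:R1}--\eqref{eq:R3} with $t$ in place of $q$, since it does so at every prime power. The same induction shows that a function with these two properties is determined by its values on words in the $\Theta_m$.

Now reverse the words in the three relations, replace $t$ by $t^{-1}$, and then replace each $\Theta_j$ by $t^{-j}\Theta_j$. The difference of the two sides of \eqref{eq:R1} is multiplied by $-t^{-k-l-2}$. For \eqref{eq:R2} and \eqref{eq:R3} it is multiplied by $-t^{-2m}$. Hence $w\mapsto t^{|w|}K_{w^{\mathrm{rev}}}(t^{-1})$ has the same two properties. It agrees with $K_w(t)$ on words in the $\Theta_m$ by Lemma~\ref{torsion}, and therefore on all balanced words.
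\end{proof}

\section{Main Proof}

We first pass from monic matrix polynomials to matrices.

\begin{lem}\label{companion}
Let $\bar\Xi$ be a monic $r\times r$ matrix polynomial of degree $d$ over $\kappa$, and let $N=\kappa[X]^r/\bar\Xi\kappa[X]^r$. If $\Xi$ is a random monic lift of $\bar\Xi$, then $\Ex\,u^{\sigma(\det\Xi)}=\mu(N)$.
\end{lem}
\begin{proof}
Let $A_\Xi$ be the block companion matrix, whose characteristic polynomial is $\det\Xi$. Let $\gamma$ run over the elements of $\GL_n$ that fix the basis vectors $e_1,\dots,e_r$. The map $(\gamma,\Xi)\mapsto A=\gamma A_\Xi\gamma^{-1}$ is an open immersion: we recover $\gamma$ as the matrix with columns $A^je_i$, for $0\le j<d$ and $i\le r$. By Section~\ref{sec:haar}, it sends a random lift of $(1,\bar\Xi)$ to a random lift of $A_{\bar\Xi}$.
\end{proof}

The three identities of Theorem~\ref{main} are proved one at a time. The claim on the poles follows from Propositions~\ref{inversion} and~\ref{words}.

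\begin{proof}[Proof of \eqref{eq:rho}]
Let $w=\sI_{d-1}^r\sP_0^r$. Since $\Ext^1(\sI_{d-1},\sI_{d-1})=0$, a random lift of $w$ is an $n\times n$ pencil with $r$ Haar rows, whose other rows form an independent random lift of $\sI_{d-1}^{\oplus r}$. By the same vanishing and Section~\ref{sec:haar}, every such lift is equivalent over $\cO$ to the pencil with the $d-1$ block rows $(0,\dots,X,-1,\dots,0)$, in blocks of size $r$. The column operations used do not change the law of the Haar rows.

Write the Haar rows in blocks as $(G_0,\dots,G_{d-1})$. The determinant is then $\pm\det\sum_jX^jG_j$, and $\sum_jX^jG_j$ has the law of $\Xi$. So $\rho_r(\sigma;F)$ is the coefficient of $u^\sigma$ in $K_w(q)$. The word $w^{\mathrm{rev}}$ is a rotation of $w$, and $|w|=0$. Proposition~\ref{words} and Lemma~\ref{trace} give $K_w(t)=K_w(t^{-1})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:alpha}]
Let $N$ be a $\kappa[X]$-module of dimension $n$. Let $s(N)$ be the number of $r$-dimensional subspaces $G$ with $N=G\oplus XG\oplus\dots\oplus X^{d-1}G$. Ram \cite[Theorem 1.4]{Ram} proves that
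\[
s(N)=(-1)^{n-r}q^{(d-1)\binom r2}\,\frac{\ang{\Phi(N),\omega Q_{(d^r)}(q)}}{(1-q)(1-q^2)\cdots(1-q^r)} .
\]
The $q^{r^2d}$ monic polynomials $\bar\Xi$ correspond to the isomorphism classes of tuples $(N,v_1,\dots,v_r)$ for which the vectors $X^jv_i$, with $j<d$, form a basis. The group $\Aut N$ acts freely on such tuples. So the cokernel of a uniform $\bar\Xi$ is $N$ with probability
\[
\frac{\#\GL_r(\kappa)\,s(N)}{q^{r^2d}\,\#\Aut N}=(-1)^nq^{-d\binom{r+1}2}\,\frac{\ang{\Phi(N),\omega Q_{(d^r)}(q)}}{\#\Aut N}.
\]
By Proposition~\ref{lift}, fact (a) and \eqref{eq:euler}, we have $\sum_N\mu(N)\Phi(N)/\#\Aut N=\cA(q)$, where the sum is over all finite modules. Lemma~\ref{companion} and \eqref{eq:J} now give $\alpha_r(\sigma;F)=J_{r,\sigma}(q)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:beta}]
Here $N$ is $X$-primary of type $(d^r)$. By Lemma~\ref{companion} and Proposition~\ref{lift}, $\beta_r(\sigma;F)$ is the value at $q$ of $\ang{\cB_\sigma,U_{(d^r)}}$. On $\Lambda_n$ the substitution $p_j\mapsto-p_j$ is the isometry $(-1)^n\omega$. By Proposition~\ref{inversion}, replacing $t$ by $t^{-1}$ therefore turns this rational function into
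\[
\ang{\iota\cB_\sigma,\iota U_{(d^r)}}=(-1)^nt^{-d\binom{r+1}2}\ang{\cA_\sigma,\omega Q_{(d^r)}(t)}=J_{r,\sigma}(t).\qedhere
\]
\end{proof}

\begin{rem}
Let $\sigma$ have degree $n\le m$, and take a Haar element of $\Mat_m(\cO)$. The $X$-primary factor of its characteristic polynomial has type $\sigma$ with probability
\[
\ang{\cB_\sigma,h_n}(q)\prod_{i=1}^m(1-q^{-i}).
\]
This follows from Lemma~\ref{weyl} and Proposition~\ref{lift}, since the other factors contribute $\ang{H,h_{m-n}}=1$. As $m\to\infty$, it gives the frequency of each splitting type in the random matrix model for zeros of $p$-adic $L$-functions \cite{EJV,KSV}.
\end{rem}

\begin{rem}
The theorem does not extend to symmetric matrices. The characteristic polynomial of $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ has discriminant $(a-c)^2+4b^2$. So the type $(1^2)$ has probability zero when $q\equiv3\pmod4$, and positive probability when $q\equiv1\pmod4$. No rational function of $q$ behaves in this way.
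\end{rem}

\end{document}
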